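\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Orientation-reversing involutions on simply connected 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a locally linear involution with one-dimensional fixed-point set on a closed simply connected 4-manifold is determined up to conjugacy by its number of fixed circles. This completes the classification of orientation-reversing locally linear involutions on these manifolds. We also show that such fixed-point sets always have equivariant tubular neighborhoods, and we prove an equivariant annulus theorem. In particular, every locally linear extension of point reflection from $S^3$ to $B^4$ is conjugate to the linear one.
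\end{abstract}
\maketitle

\section{Introduction}

Freedman classified closed simply connected 4-manifolds by two computable invariants \cite{Fre}, and much work has gone into doing the same in the presence of a locally linear involution. Free involutions were classified by Hambleton and Kreck \cite{HK2} and by Hambleton, Kreck and Teichner \cite{HKT}. Involutions with isolated fixed points were treated by Wilczy\'nski and Bauer \cite{Wil,BW}. Fixed surfaces can be knotted \cite{Gor}, so their study includes 2-knot theory. An involution which fixes a 3-manifold is the reflection of a double, and the possible halves were classified by Boyer \cite{Boy1,Boy2}. This leaves the involutions whose fixed-point set is one-dimensional.

These are the involutions which arise for strongly negative amphichiral knots. Boyle and Chen \cite{BC} proved that such a knot is equivariantly topologically slice when its Alexander polynomial is trivial. Their proof builds an involution of $B^4$ along with the disk, and they asked whether every locally linear extension of point reflection is conjugate to the linear one \cite[Question 1.3]{BC}. Boyle, Chen and Conway \cite{BCC} then showed that an involution of $S^4$ fixing a circle is linear, provided that the circle has an equivariant tubular neighborhood. They left open whether such a neighborhood must exist. We remove this hypothesis, and we replace $S^4$ by an arbitrary simply connected manifold.

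\begin{definition}
A pair $(M,\rho)$ is \emph{admissible} if $M$ is a compact simply connected 4-manifold whose boundary is empty or an integer homology sphere, and $\rho$ is a locally linear involution of $M$ whose fixed-point set is a nonempty 1-manifold.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(M,\rho)$ and $(M',\rho')$ be admissible pairs with the same boundary and the same involution on it. There is an equivariant homeomorphism $M\to M'$ which is the identity on the boundary if and only if the intersection forms have the same rank and parity, and the fixed-point sets have the same number of components.
\end{theorem}

The fixed components of an orientation-reversing involution have dimension 1 or 3. Hence Theorem \ref{thm:main}, together with \cite{HKT,Boy1,Boy2}, classifies all orientation-reversing locally linear involutions on closed simply connected 4-manifolds. For manifolds with boundary we obtain an equivariant form of Freedman's theorem that homology spheres bound contractible manifolds.

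\begin{corollary}\label{cor:contractible}
Let $\sigma$ be a locally linear involution with two fixed points on an integer homology 3-sphere $Y$. Then $\sigma$ extends to a locally linear involution of a compact contractible 4-manifold bounded by $Y$. Any two such extensions are equivariantly homeomorphic relative to $Y$.
\end{corollary}

The case $Y=S^3$ answers the question of Boyle and Chen. It follows that the equivariant topological slice genus of every strongly negative amphichiral knot is realized by a surface invariant under the linear involution.

The following local theorem is an ingredient of the classification. It answers both parts of \cite[Question 1.10]{BCC}. The number two cannot be lowered, by \cite[Theorem 1.3]{BCC}.

\begin{theorem}\label{thm:tubular}
Let $\rho$ be a locally linear involution on any 4-manifold, and let $C$ be a compact one-dimensional component of its fixed-point set. Then $C$ has an equivariant tubular neighborhood. If $C$ is a circle, then it has at most two up to equivariant ambient isotopy.
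\end{theorem}

We also obtain equivariant versions of two theorems of Quinn \cite{Qui}. The first is the equivariant annulus conjecture \cite[Question 1.11]{BCC} for one-dimensional fixed-point sets.

\begin{theorem}\label{thm:annulus}
Give $S^4$ the linear involution fixing a circle, and give $S^3$ point reflection. The region between two disjoint, equivariantly embedded and equivariantly bicollared copies of $S^3$ in $S^4$ is equivariantly homeomorphic to $S^3\times I$.
\end{theorem}

\begin{corollary}\label{cor:smooth}
Every nontrivial locally linear involution of a closed connected 4-manifold is smoothable in the complement of one free orbit.
\end{corollary}

The proof of Theorem \ref{thm:main} has two parts. First we assume that tubular neighborhoods exist and classify their exteriors. As in \cite{HKT,BCC}, we start from Kreck's stable classification \cite{Kre}, and the difficulty is to cancel the $S^2\times S^2$ summands. The general cancellation theorem for finite fundamental groups needs a spare summand \cite{HK1}, and cancellation can fail for closed nonorientable manifolds with fundamental group $\Z/2$ \cite{HKT}. In our setting a sphere linking the fixed-point set removes every self-intersection obstruction, and what remains is solved by a Euclidean algorithm.

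Second, we construct tubular neighborhoods. We use surgery to place an arbitrary neighborhood germ of a fixed circle in a homotopy 4-sphere, and we show that every germ has an inverse under connected sum. The sum of the two homotopy spheres is then linear, and the equivariant Schoenflies theorem of \cite{BCC} makes each summand linear. The use of inverses goes back to Mazur \cite{Maz}. The idea of combining a connected sum with the Schoenflies theorem to absorb the Kirby--Siebenmann invariant is taken from \cite{BCC}.

\subsection{Examples}\label{sec:examples}
The product of a reflection and a rotation by $\pi$ is an involution of $S^2\times S^2$ which fixes two circles. Summing the linear $S^4$ with $k-1$ copies of this example at fixed points gives a smooth involution with $k$ fixed circles. We may then add $N$ and $\overline N$ at the two points of a free orbit, where $N$ is a possibly empty connected sum of copies of $S^2\times S^2$, or of copies of $\CP^2$. There are no other closed examples.

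\begin{theorem}\label{thm:list}
Every closed admissible pair is equivariantly homeomorphic to one of these smooth examples. Thus a closed simply connected 4-manifold has a locally linear involution whose fixed-point set consists of $k\geq 1$ circles if and only if it is homeomorphic to
\begin{enumerate}
\item $\#^n(S^2\times S^2)$, with $k\leq n+1$ and $k\equiv n+1 \pmod 2$, or
\item $\#^n(\CP^2\#\overline{\CP}{}^2)$, with $k\leq n$.
\end{enumerate}
In each case the involution is unique up to conjugacy.
\end{theorem}

\subsection{Open questions}
Our homeomorphisms come from the disk embedding theorem, so they give no smooth information.

\begin{question}
Does one of the smooth manifolds above have a smooth involution with one-dimensional fixed-point set which is not smoothly conjugate to a listed example?
\end{question}

For $S^4$ this is a case of \cite[Question 1.12]{BCC}. One can also enlarge the group.

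\begin{question}
Is every effective locally linear action of a finite group on a closed connected 4-manifold smoothable in the complement of one free orbit?
\end{question}

Our method does not reach a one-dimensional stratum whose isotropy group is a noncyclic subgroup of $SO(3)$, since it would then require surgery over a free group of rank two.

\subsection{Organization}
Section \ref{sec:background} collects definitions and the results we quote. Section \ref{sec:exteriors} classifies exteriors. Section \ref{sec:proof} constructs tubular neighborhoods and proves Theorem \ref{thm:main}, Corollary \ref{cor:contractible} and Theorem \ref{thm:list}. The remaining statements are proved in Section \ref{sec:annulus}.

\section{Background}\label{sec:background}

\subsection{Boxes and tubular neighborhoods}
Manifolds are topological and submanifolds are locally flat. An involution is \emph{locally linear} if near each fixed point it is conjugate to a linear involution of $\R^4$, or of a half-space in the case of a boundary point. Along a one-dimensional fixed component the model is
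\[
\rho_0(t,x)=(t,-x),\qquad (t,x)\in\R\times\R^3.
\]
The spaces $S^4=\R^4\cup\{\infty\}$, $B^4=[-1,1]\times D^3$ and $S^3=\partial B^4$ always carry the involution $\rho_0$. Since $\rho_0$ commutes with scaling, equivariant homeomorphisms of $S^3$ extend over $B^4$ by coning. Likewise, by the Alexander trick, an equivariant homeomorphism of $B^4$ fixing $S^3$ is equivariantly isotopic to the identity relative to $S^3$.

\begin{definition}
A \emph{box} in $M$ is an equivariant embedding $\beta\colon B^4\to \Int M$ which extends to an equivariant embedding of an open neighborhood of $B^4$ in $\R^4$. We write $\beta_\delta$ for the thinner box given by $[-1,1]\times\delta D^3$. The \emph{connected sum} $M\# M'$ along boxes $\beta$ and $\beta'$ is obtained by gluing $M-\Int\beta$ to $M'-\Int\beta'$ by $\beta'\beta^{-1}$.
\end{definition}

We use the same letter for a box and its image. We never assume that the connected sum is independent of the boxes.

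\begin{definition}
An \emph{equivariant tubular neighborhood} $\nu$ of a compact one-dimensional fixed component $C$ is the unit disk bundle of a rank 3 Euclidean vector bundle over $C$, whose total space is embedded as a neighborhood of $C$ with $\rho$ acting by $-1$ on the fibers. If $C$ is an arc, we require $\nu\cap\partial M$ to consist of the fibers over the endpoints, which we call the \emph{ends} of $\nu$. Two such neighborhoods are \emph{equivariantly ambiently isotopic} if the final map of an equivariant ambient isotopy restricts to a linear bundle isomorphism between them.
\end{definition}

From now on tubular neighborhoods are understood to be equivariant. We write $\varepsilon\nu$ for the disk bundle of radius $\varepsilon$. Because $O(3)/\{\pm1\}=SO(3)$ is connected, $\nu/\rho$ is the product of $C$ with the cone on $\RP^2$.

If $\nu$ is a tubular neighborhood of the whole fixed-point set, its \emph{exterior} is the manifold $X=(M-\Int\nu)/\rho$. Shrinking $\nu$ radially does not change $X$ up to homeomorphism. Suppose that the boxes $\beta$ and $\beta'$ are the restrictions of $\nu$ and $\nu'$ to subarcs. Then $\frac12\nu$ and $\frac12\nu'$ fit together to a tubular neighborhood in $M\#M'$, whose exterior is the union of $X$ and $X'$ along a copy of $\RP^2\times I$. We call such a sum \emph{adapted}.

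We use the following equivariant form of Brown's theorem \cite{Bro}.

\begin{theorem}[{\cite[Theorem 1.4]{BCC}}]\label{thm:schoenflies}
If $S^3\to S^4$ is an equivariant, equivariantly bicollared embedding, then the closure of each complementary component is equivariantly homeomorphic to $B^4$.
\end{theorem}

In particular, suppose that a sum $\Sigma\#\Sigma'$ along $\beta$ and $\beta'$ is equivariantly homeomorphic to $S^4$. Then $\Sigma-\Int\beta$ is equivariantly a ball, and by coning $\beta$ extends to an equivariant homeomorphism $S^4\to\Sigma$.

\subsection{Spheres in nonorientable 4-manifolds}
Let $Z$ be a connected nonorientable 4-manifold, not necessarily compact, with $\pi_1(Z)=\{1,T\}$. Put $\Lambda=\Z[\pi_1(Z)]$. We orient the universal cover $\widetilde Z$ and identify $\pi_2(Z)$ with $H_2(\widetilde Z)$. Up to the sign convention for the second term, the equivariant intersection form is
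\[
\lambda(a,b)=a\cdot b+(a\cdot Tb)\,T.
\]
The reduced self-intersection number $\widetilde\mu(a)\in\Z/2$ counts those double points of a generically immersed representative of $a$ whose double point loop is nontrivial. It depends only on $a$, and
\[
\widetilde\mu(a+b)=\widetilde\mu(a)+\widetilde\mu(b)+a\cdot Tb \pmod 2.
\]
See \cite{PRT} for details. We call an embedded 2-sphere \emph{good} if it has trivial normal bundle and a geometrically dual immersed sphere. Surgery on a good sphere preserves the fundamental group. Since $\Z/2$ is a good group, the sphere embedding theorem gives the following.

\begin{theorem}[{\cite{FQ}, \cite[Theorem B]{PRT}}]\label{thm:embedding}
Suppose $a,b\in\pi_2(Z)$ satisfy $a\cdot a=b\cdot b=0$, $\lambda(a,b)=1$ and $\widetilde\mu(a)=0$. Then $a$ is represented by a good sphere.
\end{theorem}

We also use that a compact 5-dimensional $s$-cobordism with fundamental group $\Z/2$, which is a product on the boundary, is a product relative to the boundary \cite[Theorem 7.1A]{FQ}. Finally, a connected noncompact 4-manifold is smoothable relative to its boundary \cite[Theorem 8.2]{FQ}.

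\subsection{\texorpdfstring{$Pin^-$}{Pin} structures and stable classification}
A manifold is $Pin^-$ when the class $v=w_2+w_1^2$ vanishes, and then $H^1(-;\Z/2)$ acts freely and transitively on its $Pin^-$ structures. Every closed 3-manifold has $v=0$, and the smooth bordism groups $\Omega_3^{Pin^-}$ and $\Omega_4^{Pin^-}$ are trivial \cite[Section 5]{KT}. An orientation-preserving circle in a $Pin^-$ 4-manifold can be framed so that surgery on it yields a $Pin^-$ manifold.

The Kirby--Siebenmann invariant of a compact connected 4-manifold lies in $H^4(X,\partial X;\Z/2)=\Z/2$. It is unchanged by interior surgeries, and it is additive under gluing along 3-manifolds in the boundary. In particular, it is additive on the exteriors in an adapted sum.

\begin{theorem}[Kreck]\label{thm:stable}
Let $X$ and $X'$ be compact connected nonorientable 4-manifolds with fundamental group $\Z/2$, with $\chi(X)=\chi(X')$ and $\ks(X)=\ks(X')$. Let $\varphi\colon\partial X\to\partial X'$ be a homeomorphism, and put $P=X\cup_\varphi X'$. Suppose that either
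\begin{enumerate}
\item $P$ is $Pin^-$, or
\item neither $\widetilde X$ nor $\widetilde X'$ is spin, and $w_1^4[P]=0$.
\end{enumerate}
Then $\varphi$ extends to a homeomorphism $X\#m(S^2\times S^2)\to X'\#m(S^2\times S^2)$ for some $m$.
\end{theorem}
\begin{proof}
The normal 1-type of $X$ and $X'$ corresponds to topological $Pin^-$ bordism in case (1), and to unoriented topological bordism in case (2). By \cite[Theorem 2]{Kre}, in its topological version, it suffices to show that $P$ bounds in the relevant theory. Since $\ks(P)=0$, the manifold $P$ is stably smoothable \cite[Section 8.6]{FQ}, so we may take it to be smooth. In case (1) it bounds because $\Omega_4^{Pin^-}=0$. In case (2) it bounds because $w_1^4[P]=0$ and $w_4[P]\equiv 2\chi(X)\equiv0$.
\end{proof}

\section{Classification of exteriors}\label{sec:exteriors}
In this section $(M,\rho)$ is admissible, $F$ is its fixed-point set, and $k$ is the number of components of $F$. If $\partial M$ is nonempty, Smith theory and the Lefschetz theorem show that it contains exactly two fixed points, so exactly one component of $F$ is an arc.

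The intersection form on $L=H_2(M;\Z)$ is unimodular, and $\rho x\cdot\rho y=-x\cdot y$. Hence $x\cdot\rho x=0$, and the form vanishes on each eigenlattice $L_\pm=\ker(\rho\mp1)$. We regard $L$ as a $\Lambda$-module with $T$ acting by $\rho$, and we put
\[
\pair xy=x\cdot y+x\cdot\rho y.
\]
Then $\pair yx=x\cdot y-x\cdot\rho y$, and
\[
\pair xx=x\cdot x,\qquad \pair x{\rho y}=\pair xy=-\pair{\rho x}y,\qquad \pair xy\equiv\pair yx \pmod 2.
\]

We begin with the module structure of $L$. The argument is standard; compare \cite{Edm}. Write $\Z_\pm$ for $\Z$ with $T$ acting by $\pm1$.

\begin{lemma}\label{lem:module}
For some $r\geq0$ we have $L\cong\Z_+^{k-1}\oplus\Z_-^{k-1}\oplus\Lambda^r$. If the intersection form is even then $r$ is even, and if it is odd then $r\geq1$.
\end{lemma}
\begin{proof}
Every $\Lambda$-lattice has the form $\Z_+^a\oplus\Z_-^b\oplus\Lambda^r$. Both $L_+$ and $L_-$ are isotropic, so each has half the rank of $L$, and $a=b$.

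Suppose $M$ is closed, and consider the mod 2 Borel spectral sequence. No differential hits the bottom row, because there is a fixed point. The top row survives, because it contains the equivariant Thom class of a fixed point. So the spectral sequence degenerates. In large degrees the equivariant cohomology of $M$ equals that of $F$ \cite[Chapter VII]{Bre}, which gives $2+a+b=2k$. If $M$ has boundary, apply this to its double, which has $2k-1$ fixed circles and homology $L\oplus L$.

Modulo 2, the form $\pair{\,}{\,}$ is symmetric, and its rank is the rank of $1+\rho$ on $L/2L$, namely $r$. It is alternating if the intersection form is even, and it is nonzero otherwise.
\end{proof}

Define a graph $\Gamma(L)$ as follows. An edge is a pair $\{e,f\}\subset L$ with
\[
e\cdot e=f\cdot f=0,\qquad \pair ef=\pm1,\qquad \pair fe=\pm1,
\]
and the vertices are the endpoints of edges. The last two conditions say that $e\cdot f+(e\cdot\rho f)T$ is one of the units $\pm1,\pm T$. The vectors $\pm f,\pm\rho f$ have the same neighbors, and after replacing $f$ by one of them we have $\pair ef=\pair fe=1$. We then call $(e,f)$ a \emph{hyperbolic pair}. In this case $e,\rho e,f,\rho f$ are a basis of an invariant even unimodular sublattice $H$, so $L=H\oplus H^\perp$.

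\begin{lemma}\label{lem:connected}
Any two vertices of $\Gamma(L)$ are joined by a path.
\end{lemma}
\begin{proof}
Fix a component $\mathcal C$ and a hyperbolic pair $(z,g)$. We show in three steps that $z\in\mathcal C$.

\emph{Step 1: some $e\in\mathcal C$ has $\pair ez=1$.} Let $(e,f)$ be a hyperbolic pair in $\mathcal C$, and put $p=\pair ez$. For $m\in\Z$ and $w\in H^\perp$ with $w\cdot w$ even, the vector
\[
u=f+w-\tfrac12(w\cdot w)\,e+m\rho e
\]
is a neighbor of $e$. As $m$ varies, $\pair uz$ takes every value congruent to $\pair{f+w}z$ modulo $p$.

Let $w_0$ be the component of $g$ in $H^\perp$. It has even square, since $g\cdot g=0$ and $H$ is even. Since $\pair gz=1$, the integers $p$, $\pair fz$ and $\pair{w_0}z$ generate $\Z$. So if $|p|\neq1$, then $p$ does not divide both $\pair fz$ and $\pair{f+w_0}z$. If $p=0$, this gives a neighbor $u$ with $\pair uz\neq0$. If $|p|>1$, it gives a neighbor with $0<\pair uz<|p|$. Repeating, and changing the sign of $e$ if needed, we reach $\pair ez=1$.

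\emph{Step 2: some $u\in\mathcal C$ has $z-u\in L_-$.} Take a hyperbolic pair $(e,f)$ with $e$ as in Step 1. Then $q=\pair ze$ is odd. The vector $x=f-\pair fz e$ satisfies $\pair xz=0$ and $\pair xe=1$. Put
\[
u=z+\tfrac12(1-q)(x-\rho x).
\]
For all $y\in L$ we have $\pair yu=\pair yz$ and $\pair uy=\pair zy+(1-q)\pair xy$. Hence $\pair uu=0$ and $\pair ue=\pair eu=1$, so $u$ is a neighbor of $e$.

\emph{Step 3.} Consider the hyperbolic pairs $(u,f)$ with $u\in\mathcal C$ and $z-u\in L_-$. For each of them $\pair fz=\pair fu=1$, so $\alpha=\pair zf$ is odd. Choose one with $|\alpha|$ minimal. It suffices to show that $|\alpha|=1$, since then $z$ is a neighbor of $f$.

Let $H$ be the sublattice determined by $(u,f)$, and write
\[
z=u+c(u-\rho u)+c'(f-\rho f)+z_0,\qquad z_0\in H^\perp\cap L_-.
\]
Then $2c'=\pair zu=\pair zz=0$ and $\alpha=1+2c$. If $z_0=0$, then $1=\pair zg=\alpha\pair ug$, and we are done.

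Otherwise write $z_0=dz_1$ with $z_1$ primitive. For any $j\in\Z$, the pair $(u+jz_1,f)$ is again of the kind considered. It has the same $\alpha$ and $c$, the vector $z_1$ is orthogonal to the new $H$, and $d$ is replaced by $d-j\alpha$. We may therefore assume $|d|<|\alpha|/2$. If $d=0$ we are done as before. If not, use the unimodularity of $H^\perp$ to choose $y\in H^\perp$ with $z_1\cdot y=1$. For any $j$, the pair $(u,f+j(y+\rho y))$ is hyperbolic, and
\[
\pair z{f+j(y+\rho y)}=\alpha+4jd.
\]
For a suitable $j$ this has absolute value at most $2|d|<|\alpha|$, contradicting minimality.
\end{proof}

\begin{lemma}\label{lem:nonempty}
If $k=1$, $L\neq0$ and the intersection form is even, then $\Gamma(L)$ has an edge.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:module}, $L$ has a $\Lambda$-basis $e_1,\dots,e_r$. The $e_i$ give a basis of $L/L_+$, the vectors $e_j+\rho e_j$ are a basis of $L_+$, and $L_+=L_+^\perp$. Hence the matrix $A=(\pair{e_i}{e_j})$ is unimodular. It is alternating modulo 2. As $GL_r(\Z)\to GL_r(\Z/2)$ is onto, there is $P\in GL_r(\Z)$ with $P^tAP\equiv J \pmod 2$, where $J$ is a block sum of matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

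Put $Q=(P^tA)^{-1}J$. Then $Q\equiv P\pmod 2$, so there is a matrix over $\Lambda$ which specializes to $P$ at $T=-1$ and to $Q$ at $T=1$. Its columns are vectors $e_j'\in L$ with $(\pair{e_i'}{e_j'})=P^tAQ=J$. Thus $\{e_1',e_2'\}$ is an edge.
\end{proof}

We now pass from algebra to geometry. Let $Z$ be either $(M-F)/\rho$ or the exterior of a tubular neighborhood of $F$. Since $F$ is locally flat of codimension 3, $Z$ is nonorientable with fundamental group $\Z/2$, and $\pi_2(Z)\to L$ is onto. Intersection numbers in $\widetilde Z$ can be computed in $L$.

\begin{lemma}\label{lem:spheres}
Every vertex of $\Gamma(L)$ is the image of the class of a good sphere in $Z$.
\end{lemma}
\begin{proof}
A sphere linking $F$ projects to an $\RP^2$ with a neighborhood $\RP^2\times\R^2$ in $Z$. The class $s\in\pi_2(Z)$ of this sphere maps to zero in $L$. It is represented by the immersion
\[
S^2\to\RP^2\times\R^2,\qquad (x_1,x_2,x_3)\mapsto([x_1:x_2:x_3],x_1,x_2).
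\]
There is a single transverse double point, coming from $(0,0,\pm1)$, and its loop is nontrivial. Hence $\widetilde\mu(s)=1$, and $\widetilde\mu(a+s)=\widetilde\mu(a)+1$ for every $a\in\pi_2(Z)$.

Given a hyperbolic pair $(e,f)$, choose lifts $a,b\in\pi_2(Z)$. After adding $s$ to $a$ if necessary, $\widetilde\mu(a)=0$. Now apply Theorem \ref{thm:embedding}.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $X$ and $X'$ be exteriors for admissible pairs. If a homeomorphism $\varphi\colon\partial X\to\partial X'$ extends to $X\#m(S^2\times S^2)\to X'\#m(S^2\times S^2)$, then it extends to a homeomorphism $X\to X'$.
\end{lemma}
\begin{proof}
Stabilizing an exterior gives the exterior for another admissible pair, so by induction we may assume $m=1$. Identify both stabilized manifolds with one manifold $Z$, and let $L$ be the lattice of the corresponding admissible pair. The two copies of $S^2\times\{pt\}$ are good spheres in $Z$, and surgery on them gives $X$ and $X'$. Their classes map to vertices of $\Gamma(L)$. By Lemmas \ref{lem:connected} and \ref{lem:spheres}, they are the first and last terms of a sequence of good spheres $S_0,\dots,S_n$ with $\lambda(S_i,S_{i+1})\in\{\pm1,\pm T\}$.

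Let $Z_i$ be the result of surgery on $S_i$. Attach 3-handles to $Z\times[0,1]$ along $S_i\times\{0\}$ and $S_{i+1}\times\{1\}$. This gives a cobordism from $Z_i$ to $Z_{i+1}$ which is a product on the boundary. Both inclusions are isomorphisms on fundamental groups, because the spheres are good. Relative to $Z_i$ there is one 2-handle and one 3-handle, and their incidence number over $\Lambda$ is $\pm1$ or $\pm T$. So the cobordism is an $s$-cobordism, and $Z_i\cong Z_{i+1}$ relative to the boundary.
\end{proof}

\begin{lemma}\label{lem:destabilize}
Suppose $k=1$ and the intersection form of $M$ is even. Then finitely many surgeries in the interior of $Z$ turn $(M,\rho)$ into an admissible pair with $H_2=0$.
\end{lemma}
\begin{proof}
If $L\neq0$, Lemmas \ref{lem:nonempty} and \ref{lem:spheres} give a hyperbolic pair $(e,f)$ and a good sphere in $Z$ representing $e$. Surgery on its two lifts gives an admissible pair with the same fixed-point set and with lattice $H^\perp$. This lattice is even and has smaller rank, so we can continue by induction.
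\end{proof}

We can now classify admissible pairs together with a tubular neighborhood.

\begin{proposition}\label{prop:exterior}
Let $(M,\rho)$ and $(M',\rho')$ be as in Theorem \ref{thm:main}, with forms of the same rank and parity and with the same number of fixed components. Let $\nu$ and $\nu'$ be tubular neighborhoods of the fixed-point sets, with the same ends as linear disks. If their exteriors satisfy $\ks(X)=\ks(X')$, then there is an equivariant homeomorphism $M\to M'$ which is the identity on the boundary and restricts to a linear bundle isomorphism $\nu\to\nu'$.
\end{proposition}
\begin{proof}
We have $\chi(X)=\frac12(\chi(M)+\chi(F))=\chi(X')$. Since $SO(3)$ is connected, there is an isomorphism of $SO(3)$-bundles $\nu/\rho\to\nu'/\rho'$ which is the identity on the ends. Together with the identity of $\partial M/\rho$, it defines a homeomorphism $\varphi\colon\partial X\to\partial X'$.

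We are free to change the bundle isomorphism in two ways. Over a subarc of any component of $F$ we may insert a \emph{twist}, that is, a full rotation of the fiber $\RP^2$ about an axis. Over a circle component we may compose with a \emph{reflection} of the base. We use these changes to arrange the hypotheses of Theorem \ref{thm:stable} for $P=X\cup_\varphi X'$.

Suppose first that the forms are even. Then $v(X)$ pulls back to zero in $\widetilde X$, so it comes from $H^2(\Z/2;\Z/2)$ and equals $0$ or $w_1^2$. On a linking $\RP^2$, whose normal bundle is trivial, we have $v=0$ and $w_1^2\neq0$. Hence $X$ is $Pin^-$, and so is $X'$. Choose $Pin^-$ structures on both, and let $d\in H^1(\partial X;\Z/2)$ be their difference under $\varphi$.

For each component of $\partial X$, the group $H^1(-;\Z/2)$ has basis $w_1,u$, where $u$ is dual to a fiber $\RP^2$. This is clear for the components $\RP^2\times S^1$. The remaining component, if there is one, is $Y_0/\rho\cup(\RP^2\times I)$, where $Y_0$ is $\partial M$ with two open disks removed. There the claim holds because $H^1(Y_0;\Z/2)=0$, so that $w_1$ generates $H^1(Y_0/\rho;\Z/2)$. We have three ways to change $d$.
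\begin{itemize}
\item A twist changes $d$ by $u$ on one component. Indeed, it is supported in $\RP^2\times I$, and it adds a full rotation to the framing of the arc traced out by the rotation axis.
\item A reflection changes $d$ by $w_1$ or $w_1+u$ on one component $\RP^2\times S^1$. Indeed, it fixes a fiber and reverses its normal direction, and in $Pin^-(3)$ a lift of this normal reflection anticommutes with the lifts of the orientation-reversing elements of $O(2)$.
\item Changing the $Pin^-$ structure on $X$ changes $d$ by $w_1$ on every component.
\end{itemize}
Use the third change and a twist to kill $d$ on the component coming from the arc. Then use the first two to kill it on the other components. Now $P$ is $Pin^-$.

Suppose next that the forms are odd, so that $\widetilde X$ and $\widetilde X'$ are not spin. Inserting a twist cuts a copy of $\RP^2\times D^2$ out of $P$ and reglues it by the nontrivial loop in $SO(3)$. This changes the unoriented bordism class of $P$ by that of the projective bundle $\mathbb P(E)$, where $E$ is the rank 3 bundle over $S^2$ with $w_2(E)\neq0$. The tautological class $x$ of $\mathbb P(E)$ satisfies $w_1=x$ and $x^3=w_2(E)x$, so $w_1^4=w_2(E)x^2\neq0$. After at most one twist, therefore, $w_1^4[P]=0$.

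In both cases Theorem \ref{thm:stable} and Lemma \ref{lem:cancel} extend $\varphi$ to a homeomorphism $X\to X'$. Together with the bundle isomorphism this gives a homeomorphism $M/\rho\to M'/\rho'$, which lifts to an equivariant homeomorphism $M\to M'$. On the boundary the lift is the identity or $\rho$, and in the second case we compose it with $\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to show that tubular neighborhoods exist, and that the Kirby--Siebenmann invariant of the exterior can be chosen freely. By a \emph{homotopy sphere} we mean a closed admissible pair with $H_2=0$. Its fixed-point set is one circle, by Lemma \ref{lem:module}. The first two lemmas are due to Boyle, Chen and Conway \cite[Theorems 1.1 and 1.3]{BCC}, and we derive them here in the form we need.

\begin{lemma}\label{lem:linear}
A homotopy sphere $\Sigma$ whose fixed circle has a tubular neighborhood is equivariantly homeomorphic to $S^4$.
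\end{lemma}
\begin{proof}
The exterior of an adapted sum $\Sigma\#\Sigma$ has $\ks=0$, as does the exterior $\RP^2\times D^2$ in $S^4$. Proposition \ref{prop:exterior} identifies $\Sigma\#\Sigma$ with $S^4$, and Theorem \ref{thm:schoenflies} then identifies $\Sigma$ with $S^4$.
\end{proof}

\begin{lemma}\label{lem:ks}
Let $(M,\rho)$ be admissible, let $\nu$ be a tubular neighborhood of its fixed-point set $F$, and let $J$ be a closed arc in the interior of $F$. Then $F$ has a tubular neighborhood which agrees with $\frac12\nu$ over $F-J$, and whose exterior has the other Kirby--Siebenmann invariant.
\end{lemma}
\begin{proof}
Sum $S^4$ with the $E_8$ manifold and its mirror at a free orbit. The resulting exterior is $(\RP^2\times D^2)\#E_8$, which has $\ks=1$. Lemma \ref{lem:destabilize} turns this pair into a homotopy sphere $\Sigma^*$ with an exterior which still has $\ks=1$.

Form an adapted sum $M\#\Sigma^*$ using the box $\nu|_J$. Its exterior has the other invariant. By Lemma \ref{lem:linear} and Theorem \ref{thm:schoenflies}, the complement of the open box in $\Sigma^*$ is equivariantly a ball. Coning gives an equivariant homeomorphism $M\#\Sigma^*\to M$ which is the identity outside $\nu|_J$. Take the image of the tubular neighborhood of the sum.
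\end{proof}

In the next two lemmas, $U$ is an oriented 4-manifold without boundary, carrying a locally linear involution $\rho$ whose fixed-point set is a circle $C$. We do not assume that $C$ has a tubular neighborhood.

\begin{lemma}\label{lem:realize}
Some invariant neighborhood of $C$ embeds equivariantly in a homotopy sphere.
\end{lemma}
\begin{proof}
Put $Q=U/\rho$. The manifold $Q-C$ is smoothable. Taking regular level sets of a smooth approximation to the distance from $C$, we find arbitrarily small compact neighborhoods of $C$ in $Q$ whose frontier is a closed two-sided 3-manifold.

We first show that $Q-C$ is $Pin^-$ near $C$, using homology with $\Z/2$ coefficients. Since $Q$ is an ANR, some neighborhood $Q_1$ of $C$ can be deformed into $C$ within $Q$. So every 2-cycle $z$ in $Q_1-C$ bounds in $Q$. Choose a neighborhood $N$ as above which misses $z$, and let $Y$ be its frontier. By the Mayer--Vietoris sequence of $Q=(Q-\Int N)\cup N$, the cycle $z$ is homologous in $Q-\Int N$ to a cycle in $Y$. But $v(Q-C)$ restricts to $v(Y)=0$. Hence $v$ vanishes on $z$, and $Q_1-C$ is $Pin^-$.

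Now fix such a neighborhood $N\subset Q_1$ and a $Pin^-$ structure on $N-C$. Since $\Omega_3^{Pin^-}=0$, we can cap off the frontier of $N$ with a compact $Pin^-$ manifold. Let $Q_2$ be the component of the result which contains $C$. The orientation cover of $Q_2-C$ agrees with $U-C$ near $C$. Putting $C$ back, we obtain a closed connected manifold $M$ with a locally linear involution.

The group $\pi_1(M-C)=\pi_1(M)$ is finitely generated. Represent generators by orientation-preserving circles in $Q_2-C$, and perform surgery on them with framings which preserve the $Pin^-$ condition. Then $M$ becomes admissible. Its form is even, because $M-C$ is spin and carries all of $H_2(M)$. Lemma \ref{lem:destabilize} turns $M$ into a homotopy sphere, and all the surgeries miss some neighborhood of $C$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\beta$ be a box in $U$. There is another manifold $U'$ of the same kind, with boxes $\beta'_\delta$ shrinking to an arc, such that for all small $\delta$ the fixed circle of the sum $U\#U'$ along $\beta_\delta$ and $\beta'_\delta$ has a tubular neighborhood.
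\end{lemma}
\begin{proof}
Let $A$ be the closed arc $C-\Int\beta$. We claim that $A$ lies in a single linear chart. If $g$ is a compactly supported homeomorphism of $\R$ and $\psi$ is a cutoff function with $\psi(0)=1$, then
\[
(t,x)\mapsto\big((1-\psi(|x|))\,t+\psi(|x|)\,g(t),\;x\big)
\]
is a compactly supported equivariant homeomorphism of $\R^4$ extending $g$. Finitely many such maps, supported in charts along $C$, push $A$ into one chart. Pulling this chart back proves the claim. Thus there is an equivariant open embedding $\theta$ of a connected neighborhood of $A$ into $S^4$. Let $A'$ be the closed arc complementary to $\theta(A)$ in the fixed circle of $S^4$.

For small $\varepsilon>0$ the map $\theta\beta$ is defined on the closures of
\[
O_{\rm in}=\{1-\varepsilon<|t|\leq1,\ |x|<\varepsilon\},\qquad
O_{\rm out}=\{1\leq|t|<1+\varepsilon,\ |x|<\varepsilon\}.
\]
The set $\theta\beta(O_{\rm in})$ covers the two ends of $A'$. Let $R\subset S^4$ be its union with a thin invariant open neighborhood of the rest of $A'$, disjoint from $\theta(A)$ and from the closure of $\theta\beta(O_{\rm out})$. Then $R$ is a manifold with fixed-point set $A'$, whose boundary is the collared pair of open disks $\theta\beta(\{\pm1\}\times\Int\varepsilon D^3)$. Define
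\[
U'=R\cup_{\theta\beta}\big([-1,1]\times\Int\varepsilon D^3\big),
\]
gluing along the boundaries. The involution on $U'$ is locally linear, and it fixes a circle. Since $U$ is oriented, $\theta\beta$ has the same effect on orientations at both ends, so $U'$ is orientable. For $\delta<\varepsilon$ let $\beta'_\delta$ be the box $[-1,1]\times\delta D^3$ in $U'$.

The fixed circle of $U\#U'$ is $A\cup A'$. Near each junction, the sum consists of $\beta(O_{\rm out})\subset U$ and $\theta\beta(O_{\rm in})\subset R$. So $\theta$ and the inclusion of $R$ combine to an equivariant local homeomorphism from a neighborhood of $A\cup A'$ to $S^4$. This map is injective on the compact set $A\cup A'$, and hence on a smaller neighborhood. Pull back a thin tubular neighborhood of the fixed circle of $S^4$.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\rho$ be a locally linear involution on a 4-manifold $M$, and let $C$ be a compact one-dimensional fixed component.
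\begin{enumerate}
\item Suppose $C$ is a circle and $\beta$ is a box meeting $C$. For all small $\delta$, there is a tubular neighborhood of $C$ which restricts to $\beta_\delta$ over $C\cap\beta$.
\item Suppose $C$ is an arc and $d_\pm\colon\R^3\to\partial M$ are equivariant charts at its endpoints. For all small $\delta$, there is a tubular neighborhood of $C$ whose ends are the linear disks $d_\pm(\delta D^3)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $U$ be an invariant open neighborhood of $C\cup\beta$ with no other fixed points. We may assume that $U$ is orientable. Indeed, adding $C$ to the orientation cover of $(U-C)/\rho$ gives an orientable manifold with a locally linear involution and the same quotient. Boxes and tubular neighborhoods in either manifold descend to the quotient and lift to the other, possibly after tensoring the vector bundle with a line bundle over $C$.

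Take $U'$ from Lemma \ref{lem:inverse}. By Lemma \ref{lem:realize}, neighborhoods of the fixed circles of $U$ and $U'$ embed in homotopy spheres $\Sigma$ and $\Sigma'$. For small $\delta$ these neighborhoods contain $\beta_\delta$ and $\beta'_\delta$. The corresponding sum $\Sigma\#\Sigma'$ is a homotopy sphere which agrees with $U\#U'$ near its fixed circle. This circle therefore has a tubular neighborhood, and $\Sigma\#\Sigma'\cong S^4$ by Lemma \ref{lem:linear}.

By Theorem \ref{thm:schoenflies}, the box $\beta_\delta$ extends to an equivariant homeomorphism $S^4\to\Sigma$. The fixed circle of $S^4$ has arbitrarily thin tubular neighborhoods which restrict over $[-1,1]$ to products $[-1,1]\times\eta D^3$. Their images lie in $U$ when $\eta$ is small, and they are the required neighborhoods.

For (2), shrink the charts so that they are disjoint and equivariantly collared in $M$. Attach $[-1,1]\times\R^3$ to $M$ along them, and delete the rest of the boundary. The arc $C$ is now part of a fixed circle, and $[-1,1]\times D^3$ is a box. Apply (1) and restrict the resulting neighborhood to $C$.
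\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are clearly necessary. Conversely, Proposition \ref{prop:exist} gives tubular neighborhoods of both fixed-point sets, with the same ends. By Lemma \ref{lem:ks} we may assume, after shrinking both, that their exteriors have the same Kirby--Siebenmann invariant. Now apply Proposition \ref{prop:exterior}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:contractible}]
By Smith theory, the fixed-point set of a locally linear extension to a contractible manifold is mod 2 acyclic. It is a manifold whose boundary is two points, so it is an arc. Uniqueness now follows from Theorem \ref{thm:main}.

For existence, remove invariant open disks around the two fixed points of $Y$ to obtain $Y_0$. The closed 3-manifold $Y_0/\sigma\cup(\RP^2\times I)$ bounds a connected $Pin^-$ manifold $X$. After surgery on orientation-preserving circles we may assume that $\pi_1(X)=\Z/2$. Gluing $D^3\times I$ to $\widetilde X$ along $S^2\times I$ gives an admissible pair with boundary $(Y,\sigma)$, even form and connected fixed-point set. Lemma \ref{lem:destabilize} makes it contractible.
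\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
Let $(M,\rho)$ be closed and admissible with $k$ fixed circles, and take $r$ as in Lemma \ref{lem:module}. Then $b_2(M)=2n$, where $n=k-1+r$. If the form is even, then $r$ is even, and we put $N=\#^{r/2}(S^2\times S^2)$. If it is odd, then $r\geq1$, and we put $N=\#^r\CP^2$. The example of Section \ref{sec:examples} built from $k$ and $N$ has the same rank, parity and number of fixed circles as $(M,\rho)$, so Theorem \ref{thm:main} applies. Its underlying manifold is $\#^n(S^2\times S^2)$ in the first case and $\#^n(\CP^2\#\overline{\CP}{}^2)$ in the second. The conditions on $r$ are exactly the stated conditions on $k$.
\end{proof}

\section{Proofs of Theorems \ref{thm:tubular} and \ref{thm:annulus}}\label{sec:annulus}
Both theorems follow from the fact that boxes can be straightened.

\begin{lemma}\label{lem:box}
Let $\beta$ be a box in $B^4$. For some $\delta>0$ there is an equivariant homeomorphism of $B^4$, fixing the boundary, which restricts to a linear bundle isomorphism from $\beta_\delta$ to a product $J\times\varepsilon D^3$, where $J\subset(-1,1)$ is a closed interval and $\varepsilon<1$.
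\end{lemma}
\begin{proof}
The fixed-point set of $B^4-\Int\beta$ consists of two arcs. Apply Proposition \ref{prop:exist}(2) to each, using the charts given by $\{\pm1\}\times D^3$ and $\beta(\{\pm1\}\times D^3)$. Together with a thin box $\beta_\delta$, the resulting neighborhoods form a tubular neighborhood $\nu$ of the axis of $B^4$, with ends $\{\pm1\}\times\varepsilon D^3$ for some $\varepsilon$. By Lemma \ref{lem:ks}, applied away from $\beta$, we may assume that its exterior has $\ks=0$, at the cost of halving $\delta$ and $\varepsilon$. Proposition \ref{prop:exterior} then carries $\nu$ to $[-1,1]\times\varepsilon D^3$ by a linear bundle isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Apply Theorem \ref{thm:schoenflies} to both spheres. It identifies the region between them with $B^4-\Int\beta$, where $\beta$ is an equivariant ball which the bicollar makes into a box. A radial equivariant homeomorphism supported near $\beta$ carries $\beta$ onto $\beta_\delta$. By Lemma \ref{lem:box}, the region is therefore equivariantly homeomorphic to $B^4-\Int(J\times\varepsilon D^3)$. The rays from the midpoint of $J$ identify this with $S^3\times I$.
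\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tubular}]
Existence is Proposition \ref{prop:exist}. Suppose $C$ is a circle, and fix a tubular neighborhood $\nu$. We show that among any three tubular neighborhoods $\nu_1,\nu_2,\nu_3$, two are equivariantly ambiently isotopic. Note that radial shrinking, and sliding a neighborhood along $C$, are realized by equivariant ambient isotopies.

After shrinking, the restriction of $\nu_i$ to a short arc is a box lying in the interior of the restriction of $\nu$ to a longer arc. By Lemma \ref{lem:box} and the Alexander trick, we can isotope $\nu_i$ so that it coincides over some arc with a radial shrinking of $\nu$. Sliding and shrinking again, we may assume that all three coincide with $\varepsilon\nu$ over the same arc $J$.

Let $J'$ be a closed arc in the interior of $J$, and let $B\cong B^4$ be the restriction of $\nu$ to $C-\Int J'$. Shrink the $\nu_i$ by a common factor. Then each restricts over $C-\Int J'$ to a tubular neighborhood of the axis of $B$, and all three have the same ends. Two of the three exteriors in $B$ have the same Kirby--Siebenmann invariant. By Proposition \ref{prop:exterior}, an equivariant homeomorphism of $B$ fixing $\partial B$ carries one of these neighborhoods linearly to the other. Extend it by the identity. By the Alexander trick, the extension is equivariantly isotopic to the identity.
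\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Every fixed component has an equivariant tubular neighborhood. In dimension 1 this is Theorem \ref{thm:tubular}. In dimensions 0, 2 and 3 it follows from local linearity, normal bundles and collars; see \cite[Proposition 2.4]{BCC}. These neighborhoods are linear disk bundles over manifolds of dimension at most 3, so they are equivariantly smoothable. The quotient of their complement is a compact connected 4-manifold. After removing an interior point, it has a smooth structure extending the given one on its boundary. Lift this structure.
\end{proof}

\end{document}
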